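\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathsf K}
\newcommand{\jq}{j^{\rm qt}}
\newcommand{\Jq}{J^{\rm qt}}
\newcommand{\HM}{\mathcal H^{1/4}}
\newcommand{\id}{{\rm id}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title{Completeness of the Modular Invariant of Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum modular invariant of Casta\~no Bernard and Gendron assigns to a real number $\theta$ a set $\jq(\theta)\subset\R\cup\{\infty\}$ which depends only on the ${\rm PGL}_2(\Z)$-orbit of $\theta$. We determine exactly when the converse holds: $\jq(\theta)$ distinguishes the orbit of $\theta$ from every other orbit of real numbers if and only if $\theta$ is rational or quadratic. In all other cases it is shared by continuum many orbits. Among the quadratic irrationalities, almost every single value in $\jq(\theta)$ already determines the orbit. We also find the exact range of $\jq$, an arc of the projective line, and show that $\jq(\theta)$ is the whole arc for almost every $\theta$.
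\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The theory of complex multiplication uses two properties of the classical modular invariant: it is constant on the orbits of the modular group, and it separates them. The second property puts the singular moduli of an imaginary quadratic field in bijection with its ideal classes, and so allows each of them to generate the whole Hilbert class field.

In Manin's programme of real multiplication (RM) \cite{Ma}, elliptic curves give way to the quantum tori $\T(\theta)=\R/\langle1,\theta\rangle$. These are classified by the orbit of $\theta$ under ${\rm PGL}_2(\Z)$, and they have RM when $\theta$ is a quadratic irrationality. Write $\eta\sim\theta$ when $\eta$ and $\theta$ lie in the same orbit. Casta\~no Bernard and Gendron \cite{CG} defined a multivalued function $\jq:\R\multimap\overline{\R}=\R\cup\{\infty\}$ and proved that it has the first property \cite[Theorem 1]{CG}:
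\[ \eta\sim\theta\quad\Longrightarrow\quad \jq(\eta)=\jq(\theta). \]
This paper settles the second. Let $\HM$ denote Hausdorff measure of dimension $1/4$ for the chordal metric on $\overline\R$. We prove the following.

\begin{enumerate}
\item[A.] \emph{Completeness} (Theorem \ref{complete}). If $\theta$ is rational or quadratic then, for every real number $\eta$,
\[ \jq(\eta)=\jq(\theta)\quad\Longleftrightarrow\quad\eta\sim\theta. \]
For every other $\theta$ there are continuum many pairwise inequivalent $\eta$ with $\jq(\eta)=\jq(\theta)$. Thus an irrational quantum torus is determined by its modular invariant precisely when it has RM.

\item[B.] \emph{Separation by a single value} (Theorem \ref{single}). If $\theta$ is a quadratic irrationality then $\HM(\jq(\theta))>0$, and $\HM$-almost every point of $\jq(\theta)$ is a value of $\jq$ at no inequivalent quadratic irrationality. Moreover, a real number $\theta$ is a quadratic irrationality if and only if $-7680\notin\jq(\theta)$ and $0<\HM(\jq(\theta))<\infty$.

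\item[C.] \emph{The exact range} (Theorems \ref{range} and \ref{endpoint}). For an explicit constant $j_*$ and all $\theta\in\R$,
\[ \jq(\theta)\subset[j_*,\infty)\cup\{\infty\}\cup(-\infty,-7680], \]
with equality for almost every $\theta$. The value $-7680$ occurs exactly when the partial quotients of $\theta$ are unbounded.
\end{enumerate}

The sections are arranged as follows. In \S\ref{cf} we express $\jq(\theta)$ in terms of the continued fraction of $\theta$. When the partial quotients are bounded it is, up to a M\"obius transformation, a union of compact sets $\K(\omega)$, one for each two-sided sequence $\omega$ which is a limit of shifts of the continued fraction. In \S\ref{rangesec} we prove C., which allows $\jq$ to recognize the bounded case.

In \S\ref{lattices} we attach a planar lattice to $\omega$. Its points account for the gaps of $\K(\omega)$. The heart of the paper is \S\S\ref{rig1}, \ref{rig2}, where we show that distinct sequences give sets whose intersection is $\HM$-null. Magnifying an intersection of positive measure at a density point matches the gaps of the two sets, and this produces an affine bijection between the two lattices. A second density argument, one order finer, shows that the bijection is the identity. In \S\ref{completesec} we deduce A.\ and B.

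The closest earlier result is due to R.~Pink and appears in the work of Gendron, Leichtnam and Lochak \cite[\S5]{GLL}. For a fundamental unit $\theta$, it identifies $\jq(\theta)$ with the set of $j$-invariants of a family of model sets, and so exhibits it as a continuous image of a Cantor set. Corollary \ref{union} below extends Pink's description to all badly approximable numbers. It is conjectured in \cite[\S5]{GLL} that $j$ is injective on classes of quasicrystal ideals. Corollary \ref{model} proves an almost everywhere form of this for model sets; the everywhere form is not proved here. Over function fields, Demangos and Gendron \cite{DG} used the analogue of $\jq$ to generate Hilbert class fields.

As for the methods, the dictionary between continued fractions and the diagonal flow on lattices is classical; see \cite{Se}. Magnification at a density point is a familiar way of comparing Cantor sets, as in \cite{CP}. The covering argument of Proposition \ref{haus} is of the kind used for Denjoy minimal sets in \cite{KS}.

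\section{The Quantum Modular Invariant and Continued Fractions}\label{cf}

We recall the definitions of \cite[\S1]{CG}. Let $\N=\{1,2,\dots\}$ and let $\|\cdot\|$ be the distance to the nearest integer. For $\theta\in\R$ and $\varepsilon>0$ put
\begin{equation}\label{def}
\zeta_{\theta,\varepsilon}(s)=\sum_{q\in\N,\ \|q\theta\|<\varepsilon}q^{-s},\qquad
J_\varepsilon(\theta)=\frac{49}{40}\frac{\zeta_{\theta,\varepsilon}(6)^2}{\zeta_{\theta,\varepsilon}(4)^3},\qquad
j_\varepsilon(\theta)=\frac{12^3}{1-J_\varepsilon(\theta)}.
\end{equation}
The sets of limit points of $J_\varepsilon(\theta)$ and $j_\varepsilon(\theta)$ as $\varepsilon\to0$ are denoted $\Jq(\theta)$ and $\jq(\theta)$. They differ by a M\"obius transformation, which is bi-Lipschitz for the chordal metric. We therefore work with the bounded set $\Jq(\theta)$ and the euclidean metric. Since $49\zeta(6)^2=40\zeta(4)^3$, one has $\Jq(\theta)=\{1\}$ for $\theta\in\Q$ \cite[Proposition 1]{CG}. The facts about continued fractions which we use may be found in \cite{RS}.

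A {\bf\small pattern} is a set
\[ S\subset\{(k,l)\in\Z^2 \mid k\ge1,\ 0\le l\le k\} \]
which contains $(1,0)$ and has at most two elements with any given $k$. For $\beta\in[0,1]$ and $s=4,6$ define
\[ Z_s(S,\beta)=\sum_{(k,l)\in S}(k+l\beta)^{-s},\qquad J(S,\beta)=\frac{49}{40}\frac{Z_6(S,\beta)^2}{Z_4(S,\beta)^3}. \]

\begin{lemm}\label{pattern}
Let $S,S'$ be patterns and let $\beta,\beta'\in[0,1]$.
\begin{enumerate}
\item[(a)] The numbers $Z_s=Z_s(S,\beta)$ satisfy $1\le Z_6\le Z_4<3$ and $Z_4\le\frac43Z_6$.
\item[(b)] If $S\subset S'$ and $d_s=Z_s(S',\beta)-Z_s(S,\beta)$, then
\[ d_4/9\le\log J(S,\beta)-\log J(S',\beta)\le3d_4 .\]
\item[(c)] If $S$ and $S'$ have the same elements with $k\le N$, then
\[ |J(S,\beta)-J(S',\beta')|\le C(N^{-3}+|\beta-\beta'|) \]
for an absolute constant $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Clearly $1\le Z_6\le Z_4\le2\zeta(4)<3$. In the difference $Z_4-Z_6$, the element $(1,0)$ contributes $0$, and $(1,1)$ contributes at most $\max_{x\geq 1}(x^{-4}-x^{-6})=4/27$. Hence
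\[ Z_4-Z_6\le\tfrac4{27}+2(\zeta(4)-1)<\tfrac13\le\tfrac13Z_6 .\]

(b) We have $0\le d_6\le d_4$ and
\begin{equation}\label{integral}
\log J(S,\beta)-\log J(S',\beta)=\int_0^1\left(\frac{3d_4}{Z_4+ud_4}-\frac{2d_6}{Z_6+ud_6}\right)du .
\end{equation}
The inequalities of (a) hold for the pair $(Z_4+ud_4,Z_6+ud_6)$ at $u=0$ and $u=1$, hence for all $u\in[0,1]$. So the integrand lies between $(3-\frac83)d_4/3$ and $3d_4$.

(c) The terms with $k>N$ contribute $O(N^{-3})$ to $Z_s$, and $|\partial Z_s/\partial\beta|\le2s\zeta(s)$ because $l\le k$. Finally, $J$ is a smooth function of $(Z_4,Z_6)\in[1,3]^2$.
\end{proof}

For irrational $\alpha\in(0,1)$ and $t\in(\alpha,1]$ let
\[ S(\alpha,t)=\{(k,l)\in\Z^2\mid k\ge1,\ |k\alpha-l|<t\}. \]
This is a pattern, and the nonzero integer solutions of $|k\alpha-l|<t$ are exactly the elements of $\pm S(\alpha,t)$. Since $\Z\alpha+\Z$ is dense, $S(\alpha,t)$ increases strictly with $t$. By Lemma \ref{pattern}(b), \emph{$J(S(\alpha,t),\beta)$ is a strictly decreasing function of $t$}. Define
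\[ \K(\alpha,\beta)=\text{the closure of }\{J(S(\alpha,t),\beta)\mid\alpha<t\le1\}. \]

\begin{lemm}\label{cont}
If no rational number of denominator at most $2N$ lies between the irrationals $\alpha,\alpha'\in(0,1)$, then the Hausdorff distance between $\K(\alpha,\beta)$ and $\K(\alpha',\beta')$ is at most $C(N^{-3}+|\beta-\beta'|)$. In particular $\K$ is continuous on $((0,1)-\Q)\times[0,1]$.
\end{lemm}

\begin{proof}
Let $P$ consist of $(0,1)$ and the pairs $(k,l)$ with $1\le k\le N$, $0\le l\le k$. Two of the functions $u\mapsto|ku-l|$, $(k,l)\in P$, can agree only at a rational of denominator at most $2N$. Their values at $\alpha$ and at $\alpha'$ therefore put the same total order on $P$. As $t$ runs over $(\alpha,1]$, the set $S(\alpha,t)\cap P$ runs over the initial segments of this order which contain $(1,0)$ but not $(0,1)$. The same is true for $\alpha'$. Now apply Lemma \ref{pattern}(c).
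\end{proof}

Let $\theta=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$ and errors $D_n=q_n\theta-p_n$. Put
\[ \alpha_n=-D_n/D_{n-1}=[0;a_{n+1},a_{n+2},\dots],\qquad\beta_n=q_{n-1}/q_n=[0;a_n,\dots,a_1]. \]

\begin{prop}\label{coords}
If $n\ge2$, $t\in(\alpha_n,1]$ and $\varepsilon=t|D_{n-1}|$, then $J_\varepsilon(\theta)=J(S(\alpha_n,t),\beta_n)$. Consequently $\Jq(\theta)$ is the set of limits of convergent sequences $z_i\in\K(\alpha_{n_i},\beta_{n_i})$ with $n_i\to\infty$.
\end{prop}

\begin{proof}
Since $\varepsilon<1/2$, the terms of $\zeta_{\theta,\varepsilon}$ correspond bijectively to the pairs $(q,p)\in\Z^2$ with $q>0$ and $|q\theta-p|<\varepsilon$. Write $(q,p)=k(q_n,p_n)+l(q_{n-1},p_{n-1})$ with $k,l\in\Z$. Then
\[ q=q_n(k+l\beta_n),\qquad |q\theta-p|=|D_{n-1}|\,|k\alpha_n-l| .\]
Thus $\zeta_{\theta,\varepsilon}(s)=q_n^{-s}Z_s(S(\alpha_n,t),\beta_n)$, and the powers of $q_n$ cancel in $J_\varepsilon$. The intervals $(|D_n|,|D_{n-1}|]$ cover all small $\varepsilon$, which gives the second statement.
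\end{proof}

\begin{note}
It follows that $J_\varepsilon(\theta)$ decreases strictly as $\varepsilon$ grows from $|D_n|$ (excluded) to $|D_{n-1}|$. So $\min\Jq(\theta)$ is a limit along the errors of the best approximations, and $\max \Jq(\theta)$ is obtained by adjoining the best approximation itself to the sums. For the golden mean this confirms the experimental identification of the two extreme values of $\Jq$ in the Appendix of \cite{CG}.
\end{note}

For a bounded sequence $\omega=(\omega_i)\in\N^\Z$ put
\[ \alpha(\omega)=[0;\omega_1,\omega_2,\dots],\qquad\beta(\omega)=[0;\omega_0,\omega_{-1},\dots],\qquad\K(\omega)=\K(\alpha(\omega),\beta(\omega)), \]
and let $\sigma$ be the shift, $(\sigma\omega)_i=\omega_{i+1}$. Suppose that $\theta$ is {\bf\small badly approximable}, that is, irrational with bounded partial quotients. Its {\bf\small limit set} $\Omega(\theta)$ consists of the coordinatewise limits of the sequences $(a_{n+i})_i$ along subsequences $n\to\infty$. Equivalently, $\omega\in\Omega(\theta)$ if every finite block of $\omega$ occurs infinitely often in the expansion of $\theta$. The set $\Omega(\theta)$ is nonempty and $\sigma$-invariant. Proposition \ref{coords} and Lemma \ref{cont} give at once:

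\begin{coro}\label{union}
If $\theta$ is badly approximable then $\Jq(\theta)=\bigcup_{\omega\in\Omega(\theta)}\K(\omega)$.
\end{coro}

\begin{lemm}\label{periodic}
Let $\theta,\eta$ be badly approximable. Then $\Omega(\theta)$ is finite if and only if $\theta$ is quadratic. In that case $\Omega(\eta)\subset\Omega(\theta)$ implies $\eta\sim\theta$.
\end{lemm}

\begin{proof}
If $\Omega(\theta)$ is finite, its elements have a common period $p$. Then $a_{n+p}=a_n$ for all large $n$, since otherwise some $\omega\in\Omega(\theta)$ would have $\omega_p\ne\omega_0$. So $\theta$ is quadratic. Conversely, a quadratic $\theta$ has an eventually periodic expansion by Lagrange's theorem, and $\Omega(\theta)$ consists of the shifts of the corresponding periodic sequence. If moreover $\Omega(\eta)\subset\Omega(\theta)$, then the expansion of $\eta$ is eventually periodic with the same periodic block. The two expansions have a common tail, so $\eta\sim\theta$.
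\end{proof}

\section{The Range of the Quantum Modular Invariant}\label{rangesec}

Let $S_0=\{(k,0),(k,1)\mid k\ge1\}$. In terms of the Hurwitz zeta function, define
\[ J_*=\min_{0\le\beta\le1}J(S_0,\beta)=\min_{0\le\beta\le1}\frac{49}{40}\frac{\big(\zeta(6)+\zeta(6,1+\beta)\big)^2}{\big(\zeta(4)+\zeta(4,1+\beta)\big)^3},\qquad j_*=\frac{12^3}{1-J_*}. \]
Since $J(S_0,0)=1/2$ we have $j_*\le3456$. (Numerically $j_*$ is about $3445$; we make no use of this.) Observe also that $12^3/(1-\frac{49}{40})=-7680$.

\begin{theo}\label{range}
For every $\theta\in\R$ we have $\Jq(\theta)\subset[J_*,\frac{49}{40}]$, that is,
\[ \jq(\theta)\subset[j_*,\infty)\cup\{\infty\}\cup(-\infty,-7680]. \]
Equality holds whenever every finite block of positive integers occurs in the expansion of $\theta$, and hence for almost every $\theta$. The values of $\jq$ at quadratic irrationalities are dense in this arc.
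\end{theo}

\begin{proof}
Let $\mathcal K$ be the closure of the union of all the sets $\K(\alpha,\beta)$. We first show that $\mathcal K=[J_*,\frac{49}{40}]$.

Every pattern $S$ contains $\{(1,0)\}$, so $J(S,\beta)\le\frac{49}{40}$ by Lemma \ref{pattern}(b). For the lower bound, the same Lemma allows us to enlarge $S$ until it has exactly two elements $(k,l),(k,l')$, $l<l'$, for each $k$. For $k=1$ these are $(1,0)$ and $(1,1)$. For $k=2,3,\dots$ in turn, move the numbers $k+l\beta$ and $k+l'\beta$ occurring in $Z_4$ and $Z_6$ continuously down to $k$ and $k+\beta$. The proof of Lemma \ref{pattern}(a) remains valid throughout. So if $x\ge2$ is the number being moved,
\[ \frac{\partial\log J}{\partial x}=\frac{12}{x^5}\left(\frac1{Z_4}-\frac1{x^2Z_6}\right)>0 .\]
Passing to the limit we obtain $J(S,\beta)\ge J(S_0,\beta)\ge J_*$.

Conversely, by Lemma \ref{pattern}(c), $\mathcal K$ contains $J(S,\beta)$ for every $\beta$ and every pointwise limit $S$ of patterns $S(\alpha,t)$. Letting $\alpha\to0$ with $t=1$ gives $S_0$. So $\mathcal K\supset[J_*,\frac12]$ by the intermediate value theorem. Next fix $m\in\N$, take $\alpha=1/(m+\rho)$ and $t=(1+\rho/2)\alpha$, and let $\rho$ decrease to $0$ through irrational values. The condition defining $S(\alpha,t)$ reads $|k-l(m+\rho)|<1+\rho/2$, so the limit is
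\[ S_m=\{(1,0)\}\cup\{(lm,l),(lm+1,l)\mid l\ge1\}. \]
With $T=m+\beta$ we have
\[ Z_s(S_m,\beta)=1+\sum_{l\ge1}\big((lT)^{-s}+(lT+1)^{-s}\big). \]
Thus $J(S_m,\beta)$ is a continuous function of $T\in[1,\infty)$ alone. It equals $\frac12$ at $T=1$ and tends to $\frac{49}{40}$ as $T\to\infty$. Hence $\mathcal K\supset[\frac12,\frac{49}{40}]$, and $\mathcal K$ is as claimed.

The inclusion in the Theorem now follows from Proposition \ref{coords}; for rational $\theta$ it is trivial. If every block occurs in the expansion of $\theta$, then every block occurs infinitely often, so $(\alpha_n,\beta_n)$ accumulates at every point of $[0,1]^2$. By Lemma \ref{cont} and Proposition \ref{coords}, the closed set $\Jq(\theta)$ then contains $\mathcal K$. Almost every $\theta$ has this property, by ergodicity of the Gauss map. Finally, the pairs $(\alpha(\omega),\beta(\omega))$ with $\omega$ periodic are dense in $[0,1]^2$, which with Lemma \ref{cont} and Corollary \ref{union} gives the last statement.
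\end{proof}

\begin{theo}\label{endpoint}
Let $\theta$ be irrational. Then $\jq(\theta)$ is infinite, and it contains $-7680$ if and only if $\theta$ is not badly approximable.
\end{theo}

\begin{proof}
Suppose that the partial quotients are unbounded, so that $\alpha_n\to0$ along a subsequence. For fixed $m\in\N$, the patterns $S(\alpha_n,(m+\frac12)\alpha_n)$ then tend to $\{(1,0),\dots,(m,0)\}$. The value of $J$ at this pattern does not depend on $\beta$, and so it belongs to $\Jq(\theta)$. These values are distinct by Lemma \ref{pattern}(b), and $m=1$ gives $\frac{49}{40}$.

If $\theta$ is badly approximable, use Corollary \ref{union}. Each $\K(\alpha,\beta)$ contains the range of a strictly monotone function, so it is infinite. All the patterns $S(\alpha,t)$ contain the infinite pattern $S=\{(k,l)\mid k\ge1,\ |k\alpha-l|\le\alpha\}$, so $\max\K(\alpha,\beta)\le J(S,\beta)<\frac{49}{40}$.
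\end{proof}

In particular, the finiteness conjectured in the Appendix of \cite{CG} does not hold, in agreement with the later conjecture recorded in \cite{GLL}.

\section{The Lattice of a Bounded Sequence}\label{lattices}

A {\bf\small grid} is a translate of a lattice in $\R^2$. We call $y$ the {\bf\small height} of the point $(x,y)$. For $\kappa>0$, a grid is {\bf\small $\boldsymbol\kappa$-admissible} if any two distinct points of it satisfy
\[ |x-x'|\,|y-y'|\ge\kappa. \]
An admissible grid has at most one point of each height.

We write $\Gamma_n\to\Delta$ if $\Gamma_n=B_n\Delta$ for affine maps $B_n$ tending to the identity. Mahler's theorem \cite[Chapter V]{Ca} says that a sequence of lattices of bounded covolume, whose nonzero vectors stay away from $0$, has a convergent subsequence. Consequently every sequence of $\kappa$-admissible grids of bounded covolume has a subsequence converging to a $\kappa$-admissible grid.

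\begin{lemm}\label{strip}
Let $\Gamma$ be a $\kappa$-admissible grid and let $I$ be an interval of length $\delta>0$.
\begin{enumerate}
\item[(a)] For $X>0$ and $s\ge2$,
\[ \sum_{(x,y)\in\Gamma,\ y\in I,\ |x|\ge X}|x|^{-s}\le2X^{-s}+2\kappa^{-1}\delta X^{1-s}. \]
\item[(b)] If $\Gamma$ has covolume at most $2$, then it meets $I'\times I$ for every interval $I'$ of length at least $C_\kappa/\delta$, where $C_\kappa$ depends only on $\kappa$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The first coordinates of the points in question are at least $\kappa/\delta$ apart. Compare the sum with an integral.

(b) Translations and diagonal matrices of determinant $1$ preserve the hypotheses. So we may take $I'\times I$ to be a square centred at $0$, of area at least $C_\kappa$. By compactness, the squares centred at $0$ which miss one of these grids have bounded area.
\end{proof}

For the rest of this section fix $\omega\in\{1,\dots,M\}^\Z$ and write $\alpha=\alpha(\omega)$, $\beta=\beta(\omega)$. The constants implied by $\ll$ and $\asymp$ depend only on $M$. Define
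\[ \Lambda=\Lambda(\omega)=\{(k+l\beta,\ k\alpha-l)\mid k,l\in\Z\}, \]
a lattice of covolume $1+\alpha\beta\in(1,2)$. As $\alpha$ and $\beta$ are irrational, it has no nonzero point on either axis. Since $S(\alpha,1)$ is a pattern,
\begin{equation}\label{minimal}
0\ne(x,y)\in\Lambda,\ |y|<1\quad\Longrightarrow\quad|x|>1\ \text{ or }\ (x,y)=\pm(1,\alpha).
\end{equation}
Moreover
\begin{equation}\label{shift}
\Lambda(\sigma\omega)={\rm diag}\big((\omega_1+\beta)^{-1},-\alpha^{-1}\big)\,\Lambda(\omega),
\end{equation}
because this matrix sends the basis $(\omega_1+\beta,\omega_1\alpha-1)$, $(1,\alpha)$ of $\Lambda(\omega)$ to $(1,\alpha(\sigma\omega))$, $(\beta(\sigma\omega),-1)$.

\begin{lemm}\label{adm}
$\Lambda$ is $\kappa$-admissible with $\kappa=1/(2M+2)$.
\end{lemm}

\begin{proof}
Pull back the intervals of heights $[\alpha(\sigma^n\omega),1)$, $n\in\Z$, by the iterates of (\ref{shift}), ignoring signs. We obtain consecutive intervals which cover $(0,\infty)$. So any nonzero $(x,y)\in\Lambda$ has an image $(x_n,y_n)\in\Lambda(\sigma^n\omega)$ with $\alpha(\sigma^n\omega)\le|y_n|<1$. By (\ref{minimal}), $|x_ny_n|\ge1/(M+1)$. Diagonal maps preserve the ratio of $|xy|$ to the covolume, and the result follows.
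\end{proof}

For $t\in(\alpha,1]$ write
\[ Z_s(t)=Z_s(S(\alpha,t),\beta),\qquad J_\omega(t)=J(S(\alpha,t),\beta),\qquad F(t)=-\log J_\omega(t). \]
The function $F$ is strictly increasing. By Lemma \ref{pattern}(a), increments of $F$ and of $J_\omega$ are comparable in size. The set $\K(\omega)$ consists of the values of $J_\omega$ together with countably many one-sided limits.

Let $Y$ be the countable set of heights of points of $\Lambda$. Let $\mu$ be the measure on $(0,1)$ which has an atom of mass $x^{-4}$ at $y$ for each $(x,y)\in\Lambda$ with $0<y<1$. Since $\Lambda=-\Lambda$ and $s$ is even,
\[ Z_s(t)=\sum_{(x,y)\in\Lambda,\ 0<y<t}x^{-s},\qquad Z_4(t')-Z_4(t)=\mu([t,t')). \]
We denote Lebesgue measure by $|\cdot|$.

\begin{lemm}\label{jumps}
Let $\alpha<t<t'\le1$ and $I=[t,t')$.
\begin{enumerate}
\item[(a)] $F(t')-F(t)\asymp\mu(I)\gg|I|^4$.
\item[(b)] If a heaviest atom is removed from $I$, the remaining mass is $\ll|I|^4$.
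\item[(c)] If $t,t'\to t_0\in(\alpha,1)-Y$, then $(F(t')-F(t))/\mu(I)\to3/Z_4(t_0)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first estimate in (a) is Lemma \ref{pattern}(b). The second holds because, by Lemma \ref{strip}(b), some point with height in $I$ has $|x|\ll1/|I|$. At most one point with height in $I$ has $|x|<\kappa/(2|I|)$, so (b) follows from Lemma \ref{strip}(a). In (c), the least value of $|x|$ among the points with height in $I$ tends to infinity, because $t_0\notin Y$. Hence in (\ref{integral}) we have $d_4\to0$, $d_6/d_4\to0$ and $Z_4(t)\to Z_4(t_0)$.
\end{proof}

\begin{prop}\label{haus}
For every Borel set $A\subset(\alpha,1)$ we have $\HM(J_\omega(A))\asymp|A|$. In particular $\HM(\K(\omega))\asymp1$.
\end{prop}

\begin{proof}
By Lemma \ref{jumps}(a), the inverse of $J_\omega$ is H\"older of exponent $1/4$. This gives $|A|\ll\HM(J_\omega(A))$.

It is enough to prove the opposite inequality when $A$ is an interval. Cut $A$ at the heights of the points of $\Lambda$ with $|x|\le N$. These heights are at least $\kappa/(2N)$ apart, so there are $\ll N|A|+1$ open pieces. Each piece has length $\ll1/N$ by Lemma \ref{strip}(b), hence mass $\ll N^{-4}$ by Lemma \ref{strip}(a). Its image under $J_\omega$ therefore has diameter $\ll N^{-4}$. Letting $N\to\infty$ gives $\HM(J_\omega(A))\ll|A|$. The last statement follows because $1-\alpha\ge1/(M+2)$.
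\end{proof}

\section{Rigidity I: An Affine Correspondence}\label{rig1}

This section and the next are devoted to the following Theorem.

\begin{theo}\label{rigid}
Let $\omega,\tilde\omega\in\N^\Z$ be bounded. If the set
\[ \{t\in(\alpha(\omega),1)\mid J_\omega(t)\in\K(\tilde\omega)\} \]
has positive Lebesgue measure, then $\omega=\tilde\omega$.
\end{theo}

We assume the hypothesis of the Theorem, and mark with a tilde the objects of \S\ref{lattices} attached to $\tilde\omega$. Implied constants may now depend on all the fixed data. Let $E$ be the set of $t\in(\alpha,1)-Y$ for which there exists $h(t)\in(\tilde\alpha,1)-\tilde Y$ with
\begin{equation}\label{match} F(t)=\tilde F(h(t)). \end{equation}
Since $F$ is injective, $E$ differs from the Borel set in the Theorem by a countable set. So $|E|>0$. The function $h$ is strictly increasing on $E$. Extend it to a nondecreasing function on $(\alpha,1)$. By Lebesgue's theorems, almost every $t_0\in E$ is a density point of $E$ at which $h$ has a finite derivative. Fix such a point $t_0$ and put
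\begin{equation}\label{ab} a=\big(Z_4(t_0)/\tilde Z_4(h(t_0))\big)^{1/4},\qquad b=h'(t_0). \end{equation}

\begin{lemm}\label{positive}
$b>0$.
\end{lemm}

\begin{proof}
As $\delta\to0$ we can choose $t^\pm\in E$ with $t^\pm=t_0\pm\delta+o(\delta)$. By (\ref{match}) and Lemma \ref{jumps}(a), both $[h(t^-),h(t_0))$ and $[h(t_0),h(t^+))$ have $\tilde\mu$-mass $\gg\delta^4$. A heaviest atom of their union lies in only one of them. By Lemma \ref{jumps}(b), the other has mass $\ll(h(t^+)-h(t^-))^4=(2b+o(1))^4\delta^4$. Hence $b>0$.
\end{proof}

We now magnify both lattices. Let $g={\rm diag}(\frac12,2)$ and define
\[ \Gamma=\{(x,y-t_0)\mid(x,y)\in\Lambda\},\qquad
\tilde\Gamma=\Big\{\Big(\frac xa,\frac{y-h(t_0)}b\Big)\ \Big|\ (x,y)\in\tilde\Lambda\Big\}, \]
\[ \Gamma_n=g^n\Gamma,\qquad\tilde\Gamma_n=g^n\tilde\Gamma . \]
These grids are admissible, and neither their admissibility constants nor their covolumes depend on $n$. So every subsequence of $(\Gamma_n,\tilde\Gamma_n)$ has a further subsequence converging to a pair of admissible grids. Let $R(x,y)=(-x,y)$.

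\begin{lemm}\label{limits}
If $(\Gamma_n,\tilde\Gamma_n)\to(\Delta,\tilde\Delta)$ along a subsequence $n\to\infty$, then $\tilde\Delta=\Delta$ or $\tilde\Delta=R\Delta$.
\end{lemm}

\begin{proof}
For $\tau\in\R$ put $w(\tau)=x^{-4}\in(0,\infty]$ if $\Delta$ has a point $(x,\tau)$, and $w(\tau)=0$ otherwise. Define $\tilde w$ from $\tilde\Delta$ in the same way. We claim that $w=\tilde w$.

Fix $\tau$ and $X\ge1$. Choose $\rho\in(0,1)$ so small that every point of $\Delta\cup\tilde\Delta$ in $[-X,X]\times[\tau-\rho,\tau+\rho]$ has height $\tau$. As $t_0$ is a density point, there are $t_n^\pm\in E$ with $2^n(t_n^\pm-t_0)\to\tau\pm\rho$. By the definition of $b$ we also have $2^n(h(t_n^\pm)-h(t_0))/b\to\tau\pm\rho$. Put
\[ \Sigma_n=2^{4n}\mu\big([t_n^-,t_n^+)\big),\qquad\tilde\Sigma_n=2^{4n}a^4\,\tilde\mu\big([h(t_n^-),h(t_n^+))\big). \]
By (\ref{match}), (\ref{ab}) and Lemma \ref{jumps}(c), we have $\Sigma_n/\tilde\Sigma_n\to1$.

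On the other hand, $\Sigma_n$ is the sum of $x^{-4}$ over the points of $\Gamma_n$ whose heights lie in an interval with endpoints tending to $\tau\pm\rho$. The points with $|x|>X$ contribute $O(X^{-3})$, by Lemma \ref{strip}(a). If $\Delta$ has a point of height $\tau$, then the points of $\Gamma_n$ converging to it occur in the sum for large $n$. By the choice of $\rho$, no other point with $|x|\le X$ occurs for large $n$. Therefore, along the subsequence,
\[ w(\tau)\le\liminf\Sigma_n\le\limsup\Sigma_n\le w(\tau)+O(X^{-3}). \]
The same holds for $\tilde w$ and $\tilde\Sigma_n$. Letting $X\to\infty$ proves the claim.

So there is a bijection $\phi:\Delta\to\tilde\Delta$ which preserves both $y$ and $|x|$. For $u,v,v'\in\Delta$, the points $\phi(u+v-v')$ and $\phi(u)+\phi(v)-\phi(v')$ of $\tilde\Delta$ have the same height, hence coincide. Thus $\phi$ extends to an affine map $(x,y)\mapsto(\ell(x,y),y)$ of the plane, and $(\ell-x)(\ell+x)$ vanishes on $\Delta$. A grid is not contained in two lines, so $\ell=x$ or $\ell=-x$.
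\end{proof}

\begin{prop}\label{affine}
There is an affine map
\begin{equation}\label{Phi} \Phi(x,y)=\big(c(x+\lambda y+r),\ by+e\big),\qquad c\ne0,\quad b>0, \end{equation}
with $\Phi(\Lambda)=\tilde\Lambda$, such that the set
\[ E_\Phi=\{t\in(\alpha,1)\mid bt+e\in(\tilde\alpha,1),\ Z_4(t)=c^4\tilde Z_4(bt+e)\} \]
has positive measure.
\end{prop}

\begin{proof}
By Lemma \ref{limits} and compactness, there are affine maps $A_n$ with $A_n\Gamma_n=\tilde\Gamma_n$ whose distance to the set $\{\id,R\}$ tends to $0$. The map
\[ U_n=A_n^{-1}g^{-1}A_{n+1}g \]
sends $\Gamma_n$ onto itself. Its distance to $\{\id,R\}$ also tends to $0$, since $g$ commutes with $R$.

We claim that $U_n=\id$ for large $n$. If not, pass to a subsequence on which $U_n\neq\id$, $U_n\to U\in\{\id,R\}$ and $\Gamma_n=B_n\Delta$ with $B_n\to\id$. The maps $B_n^{-1}U_nB_n$ tend to $U$ and belong to the closed discrete group of affine automorphisms of $\Delta$. So they are eventually equal to $U$. We cannot have $R\Delta=\Delta$, because $\Delta$ has at most one point of each height. Thus $U=\id$ and $U_n=\id$, a contradiction.

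Hence there is a single affine map $\Psi$, with $\Psi\Gamma=\tilde\Gamma$, such that $A_n=g^n\Psi g^{-n}$ for all large $n$. Writing $\Psi(x,y)=(c_1x+c_2y+c_3,\ c_4x+c_5y+c_6)$, we find
\[ A_n(x,y)=\big(c_1x+4^{-n}c_2y+2^{-n}c_3,\ 4^nc_4x+c_5y+2^nc_6\big). \]
It follows that $c_1=\pm1$, $c_5=1$ and $c_4=c_6=0$. In the original coordinates, $\Psi$ becomes a map $\Phi$ of the form (\ref{Phi}) taking $\Lambda$ onto $\tilde\Lambda$, with $c=\pm a$ and $bt_0+e=h(t_0)$. By (\ref{ab}), $t_0\in E_\Phi$.

We have shown that almost every point of $E$ lies in one of the Borel sets $E_\Phi$. There are only countably many affine maps taking $\Lambda$ onto $\tilde\Lambda$, so one of these sets has positive measure.
\end{proof}

\section{Rigidity II: Removing the Shear}\label{rig2}

The coefficients $\lambda$ and $r$ in (\ref{Phi}) disappear under magnification. They change an atom of mass $x^{-4}$ only by an amount of order $x^{-5}$. We detect them using the exact identity which defines $E_\Phi$, in which the terms of order $x^{-4}$ cancel.

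\begin{prop}\label{shear}
For $\Phi$ as in Proposition \ref{affine} we have $\lambda=r=e=0$.
\end{prop}

\begin{proof}
For $t<t'$ in $E_\Phi$, subtracting the defining identities at $t$ and $t'$ gives
\begin{equation}\label{vanish}
\sum_{(x,y)\in\Lambda,\ t\le y<t'}f(x,y)=0,\qquad f(x,y)=x^{-4}-(x+\lambda y+r)^{-4}.
\end{equation}
As $|x|\to\infty$ we have, uniformly for $0<y<1$,
\[ f(x,y)=4(\lambda y+r)x^{-5}+O(x^{-6}). \]

Suppose that $(\lambda,r)\ne(0,0)$. Then $E_\Phi$ has a density point $t_1\in E_\Phi$ with $\lambda t_1+r\ne0$. Let $\delta\to0$. By Lemma \ref{strip}(b) there is a point $(x_\delta,y_\delta)\in\Lambda$ with $|y_\delta-t_1|<\delta$ and $x_\delta\asymp1/\delta$. For this point
\[ |f(x_\delta,y_\delta)|\asymp\delta^5 .\]
Since $t_1$ is a density point, we can choose $t<y_\delta<t'$ in $E_\Phi$ with $\delta':=t'-t=o(\delta)$. Every other point $(x,y)$ occurring in (\ref{vanish}) satisfies $|x-x_\delta|\ge\kappa/\delta'$, and hence $|x|\ge\kappa/(2\delta')$ for small $\delta$. By Lemma \ref{strip}(a) with $s=5$, these points contribute $O((\delta')^5)=o(\delta^5)$ in total. This contradicts (\ref{vanish}).

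So $\lambda=r=0$. Then $(0,e)=\Phi(0,0)$ is a point of $\tilde\Lambda$ on the vertical axis, whence $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Propositions \ref{affine} and \ref{shear}, $\Phi={\rm diag}(c,b)$ takes $\Lambda$ onto $\tilde\Lambda$, and there is $t\in(\alpha,1)$ with $bt\in(\tilde\alpha,1)$. By (\ref{minimal}), among the points of $\Lambda$ with $0<y<t$, the unique one with least $|x|$ is $(1,\alpha)$. Among those of $\tilde\Lambda$ with $0<y<bt$ it is $(1,\tilde\alpha)$. Therefore $c=1$ and $b\alpha=\tilde\alpha$.

Again by (\ref{minimal}), the lowest point of $\Lambda$ with $y>0$ and $|x|<1$ is $(-\beta,1)$. As $c=1$, its image under $\Phi$ is the corresponding point $(-\tilde\beta,1)$ of $\tilde\Lambda$. Hence $b=1$, $\beta=\tilde\beta$ and $\alpha=\tilde\alpha$, that is, $\omega=\tilde\omega$.
\end{proof}

Combining the Theorem with Proposition \ref{haus} we obtain:

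\begin{coro}\label{disjoint}
If $\omega,\tilde\omega\in\N^\Z$ are bounded and distinct, then $\HM(\K(\omega)\cap\K(\tilde\omega))=0$.
\end{coro}

\section{The Completeness Theorem}\label{completesec}

We first show that $\jq$ determines the limit set whenever the latter is countable.

\begin{theo}\label{countable}
Let $\theta$ be badly approximable with $\Omega(\theta)$ finite or countable, and let $\eta$ be irrational. Then $\jq(\eta)\subset\jq(\theta)$ if and only if $\eta$ is badly approximable and $\Omega(\eta)\subset\Omega(\theta)$.
\end{theo}

\begin{proof}
The condition is sufficient by Corollary \ref{union}. Suppose that $\jq(\eta)\subset\jq(\theta)$. By Theorem \ref{endpoint}, $-7680\notin\jq(\eta)$, and so $\eta$ is badly approximable. Let $\omega\in\Omega(\eta)$. By Corollary \ref{union}, $\K(\omega)$ is covered by the countably many sets $\K(\tilde\omega)$, $\tilde\omega\in\Omega(\theta)$. By Proposition \ref{haus}, it meets one of them in a set of positive $\HM$-measure. Corollary \ref{disjoint} now gives $\omega\in\Omega(\theta)$.
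\end{proof}

We come to the main result.

\begin{theo}\label{complete}
Let $\theta\in\R$.
\begin{enumerate}
\item[(a)] If $\theta$ is rational or quadratic, then for every $\eta\in\R$ we have $\jq(\eta)=\jq(\theta)$ if and only if $\eta\sim\theta$. If $\theta$ is a quadratic irrationality and $\eta$ is irrational, then $\jq(\eta)\subset\jq(\theta)$ already implies $\eta\sim\theta$.
\item[(b)] If $\theta$ is neither rational nor quadratic, then $\{\eta\mid\jq(\eta)=\jq(\theta)\}$ contains continuum many ${\rm PGL}_2(\Z)$-orbits.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Equivalent numbers have the same invariant by \cite[Theorem 1]{CG}. The rationals are all equivalent, and they have invariant $\{\infty\}$. By Theorem \ref{endpoint}, no irrational number has this invariant. It remains to prove the last assertion, and this follows from Theorem \ref{countable} and Lemma \ref{periodic}.

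(b) Orbits are countable, so it is enough to construct continuum many numbers $\eta$ with $\jq(\eta)=\jq(\theta)$. There are two cases.

\emph{Bounded partial quotients.} Fix $\omega\in\Omega(\theta)$. Choose $n_1<n_2<\cdots$ such that the sequences $(a_{n_i+k})_k$ tend to $\omega$ and $L_i=n_{i+1}-n_i\to\infty$. Let $W_i$ be the word $a_{n_i+1}\cdots a_{n_{i+1}}$. The expansion of $\theta$ is not eventually periodic. So by taking $n_{i+2}$ large enough at each step, we may arrange that $W_iW_{i+1}$ does not have period $L_i$. This means that $W_{i+1}$ is not a prefix of $W_iW_{i+1}$. For $\nu\in\{1,2\}^\N$ put
\[ \eta_\nu=[0;W_1^{\nu_1}W_2^{\nu_2}W_3^{\nu_3}\cdots], \]
where $W^2=WW$.

Suppose that $\nu$ and $\nu'$ first differ at $i$. After a common initial word, one expansion continues with $W_{i+1}$ and the other with $W_iW_{i+1}$. Thus the numbers $\eta_\nu$ are distinct.

Fix $L\in\N$. Far enough out in the expansion of $\theta$ or of $\eta_\nu$, the $2L$ partial quotients around any junction of two of the words are $\omega_{1-L},\dots,\omega_L$. So in both expansions, the blocks of length $L$ which occur infinitely often are those occurring in $\omega_{1-L}\cdots\omega_L$ or in infinitely many $W_i$. Hence $\Omega(\eta_\nu)=\Omega(\theta)$, and $\jq(\eta_\nu)=\jq(\theta)$ by Corollary \ref{union}.

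\emph{Unbounded partial quotients.} Choose $1\leq n_1<n_2<\cdots$ with $a_{n_1}<a_{n_2}<\cdots$. Let $\eta$ be obtained from $\theta$ by adding $1$ to $a_{n_i}$ for all $i$ in an arbitrary subset of $\N$. This gives continuum many numbers. Let $\alpha_n',\beta_n'$ be the quantities of \S\ref{cf} attached to $\eta$, and suppose that $n_i\le n<n_{i+1}$.

Both $\beta_n$ and $\beta_n'$ have the form $[0;a_n,\dots,a_{n_i+1},x]$ with $x\ge a_{n_i}$ real. This expression is a $1$-Lipschitz function of $1/x$, so $|\beta_n-\beta_n'|\le1/a_{n_i}$. Every number between $\alpha_n$ and $\alpha_n'$ has the form $[0;a_{n+1},\dots,a_{n_{i+1}-1},x]$ with $x>a_{n_{i+1}}$. If such a number is rational, its denominator is at least the numerator of $x$, and so exceeds $a_{n_{i+1}}$. By Lemma \ref{cont}, the Hausdorff distance between $\K(\alpha_n,\beta_n)$ and $\K(\alpha_n',\beta_n')$ tends to $0$ as $n\to\infty$. Proposition \ref{coords} gives $\jq(\eta)=\jq(\theta)$.
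\end{proof}

Real multiplication can also be read off from the set $\jq(\theta)$ itself, and very little of that set is needed to tell two RM tori apart.

\begin{theo}\label{single}
\leavevmode
\begin{enumerate}
\item[(a)] A real number $\theta$ is a quadratic irrationality if and only if
\[ -7680\notin\jq(\theta)\quad\text{and}\quad0<\HM(\jq(\theta))<\infty .\]
\item[(b)] Let $\theta$ be a quadratic irrationality. Then $\HM$-almost every $z\in\jq(\theta)$ has the following property: every quadratic irrationality $\eta$ with $z\in\jq(\eta)$ is equivalent to $\theta$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) A rational number fails the second condition, and an irrational number with unbounded partial quotients fails the first. Let $\theta$ be badly approximable, so that the first condition holds. By Corollary \ref{union}, $\Jq(\theta)$ is the union of the compact sets $\K(\omega)$, $\omega\in\Omega(\theta)$. Their measures lie between two positive constants by Proposition \ref{haus}, and their pairwise intersections are null by Corollary \ref{disjoint}. So $\HM(\Jq(\theta))$ is positive, and it is finite exactly when $\Omega(\theta)$ is finite. Now apply Lemma \ref{periodic}.

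(b) If $\eta\not\sim\theta$ is a quadratic irrationality, then $\Omega(\eta)$ and $\Omega(\theta)$ are distinct periodic orbits of $\sigma$, hence disjoint. By Corollaries \ref{union} and \ref{disjoint}, $\jq(\theta)\cap\jq(\eta)$ is $\HM$-null. There are only countably many such $\eta$.
\end{proof}

We close by putting this in the language of \cite{GLL}. Let $\mathfrak A$ be a pseudo lattice (a free abelian subgroup of rank two) in a real quadratic field, and let $\xi'$ denote the Galois conjugate of $\xi$. For $t>0$ consider the {\bf\small model set}
\[ \mathfrak A_t=\{\xi\in\mathfrak A\mid|\xi'|<t\}. \]
Its invariants $J(\mathfrak A_t)$ and $j(\mathfrak A_t)$ are defined as in (\ref{def}), using the zeta function $\sum_{0<\xi\in\mathfrak A_t}\xi^{-s}$. They depend only on the homothety class of $\mathfrak A_t$.

\begin{coro}\label{model}
For almost every $t>0$ the following holds. If $\mathfrak B$ is a pseudo lattice in any real quadratic field, $u>0$ and $j(\mathfrak B_u)=j(\mathfrak A_t)$, then the two fields coincide and $\mathfrak B_u=\gamma\mathfrak A_t$ for some $\gamma$ in this field.
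\end{coro}

\begin{proof}
By Lagrange's theorem, $\mathfrak A$ is a multiple of $\langle1,\beta(\omega)\rangle$, by an element of its field, for some periodic $\omega$. Galois' theorem on purely periodic continued fractions gives $\beta(\omega)'=-1/\alpha(\omega)$. Hence
\[ \Lambda(\omega)=\{(\xi,\alpha(\omega)\xi')\mid\xi\in\langle1,\beta(\omega)\rangle\}. \]
Using (\ref{shift}), we may divide $(0,\infty)$ into countably many intervals on each of which $\mathfrak A_t$ is a multiple of $\{x\mid(x,y)\in\Lambda(\omega),\ |y|<ct\}$. Here the periodic sequence $\omega$ and the constant $c>0$ depend only on the interval, and $ct\in(\alpha(\omega),1]$. On such an interval $J(\mathfrak A_t)=J_\omega(ct)$.

The set $\mathfrak B_u$ has a description of the same kind, with a periodic sequence $\tilde\omega$ and a parameter $\tilde cu$. There are countably many periodic sequences. So by Theorem \ref{rigid}, for almost every $t$ the equation $J_\omega(ct)=J_{\tilde\omega}(\tilde cu)$ forces $\tilde\omega=\omega$. Since $J_\omega$ is injective, it then forces $\tilde cu=ct$.
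\end{proof}

\begin{note}
Two questions are left open. We do not know whether the null sets in Theorem \ref{single}(b) and Corollary \ref{model} are empty. Nor do we describe the fibres of $\jq$ in Theorem \ref{complete}(b), except in the case covered by Theorem \ref{countable}. By Theorem \ref{range}, one of these fibres has full Lebesgue measure.
\end{note}

\end{document}
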